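\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper]{geometry}

\title[Ising model with multi-spin interactions]{A dichotomy for estimating the partition function of the ferromagnetic Ising model with multi-spin interactions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\def\calM{\mathcal{M}}
\def\calG{\mathcal{G}}
\def\calE{\mathcal{E}}
\def\calL{\mathcal{L}}
\def\calX{\mathcal{X}}
\def\Ztilde{\widetilde{Z}}
\def\F{\mathrm{GF}(2)}
\def\bU{\mathbf{U}}
\def\bgamma{\boldsymbol\gamma}
\def\blambda{\boldsymbol\lambda}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Ex}{E}
\let\epsilon=\varepsilon

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\begin{document}

\begin{abstract}
The ferromagnetic Ising model on a binary matroid is the Ising model with interactions among any number of spins. Its partition function has a fully polynomial randomised approximation scheme (FPRAS) when the matroid is regular, but approximation is \#BIS-hard in general. Every binary matroid can be described by a network of parity and equality nodes. We locate the boundary of tractability for every class of networks that is closed under topological minors. If the class omits even one planar network, then there is an FPRAS. Otherwise the problem is as hard as it is for arbitrary binary matroids. The algorithm cuts the network into parts in which, up to duality, the difference of two configurations has bounded treewidth. It samples each part with a Markov chain on many replicas.
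\end{abstract}

\maketitle

\section{Introduction}

Let $\calM$ be a matroid on ground set~$E$ with rank function~$r$, and let $\bgamma=\{\gamma_e:e\in E\}$ be non-negative rational weights. The partition function of the ferromagnetic Ising model on~$\calM$ is
\begin{equation}\label{eq:tutte}
\Ztilde(\calM;\bgamma)=\sum_{A\subseteq E}2^{-r(A)}\prod_{e\in A}\gamma_e,
\end{equation}
the multivariate Tutte polynomial at $q=2$. If $\calM$ is represented by a binary matrix, then the rows can be read as spins. Each column is an interaction which rewards the product of the spins in its support for being~$+1$. Up to normalisation, (\ref{eq:tutte}) is also the weight enumerator of a binary linear code. We ask when it has an \emph{FPRAS}. This is an algorithm which, with probability at least~$3/4$, returns an estimate within a factor $e^{\pm\epsilon}$, in time polynomial in the input size and~$\epsilon^{-1}$.

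Jerrum and Sinclair~\cite{JS} gave an FPRAS for two-spin interactions, that is, for graphic matroids. Goldberg and Jerrum~\cite{GJbinary} showed that the problem for binary matroids is at least as hard as \#BIS, the problem of approximately counting independent sets in a bipartite graph~\cite{DGGJ}. They then gave an FPRAS for regular matroids~\cite{GJregular}, as a step towards finding where tractability ends. Recently Liu and Yin~\cite{LY} obtained an approximation scheme for all matroids on $m$~elements, with running time $\exp(\widetilde O(m^{1/3}))$. Here we return to polynomial time and ask which patterns of multi-spin interaction permit it.

We describe these patterns using normal realisations in the sense of Forney~\cite{Forney}. A \emph{network}~$N$ is a multigraph of maximum degree at most~3 in which each node has one of two types, \emph{parity} or \emph{equality}. A \emph{codeword} assigns a bit to every edge, so that the bits at a parity node sum to zero and the bits at an equality node agree. Given rational weights $\lambda_e\in[0,1]$, put
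$$
Z(N;\blambda)=\sum_{\text{codewords }x}\ \prod_{e:\,x_e=1}\lambda_e .
$$
We say that $N$ \emph{realises} a binary matroid~$\calM$ on a set $E$ of its edges if the restrictions of the codewords to~$E$ are exactly the cycles of~$\calM$. A set $A$ contains $2^{|A|-r(A)}$ cycles, so in this case
\begin{equation}\label{eq:realise}
\Ztilde(\calM;\bgamma)=\kappa^{-1}\,Z(N;\blambda)\prod_{e\in E}(1+\gamma_e/2).
\end{equation}
Here $\lambda_e=\gamma_e/(2+\gamma_e)$ on~$E$, $\lambda_e=1$ elsewhere, and $\kappa$ is the number of codewords that vanish on~$E$. Every binary matroid has a realisation. A spin becomes a tree of parity nodes, a two-spin interaction becomes an edge, and a larger interaction becomes a tree of equality nodes.

A network $H$ is a \emph{topological minor} of~$N$ if $N$ has a subgraph that is a subdivision of~$H$, with the degree-3 nodes of~$H$ mapped to nodes of the same type. If there is no such subgraph, then $N$ is \emph{$H$-free}.

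\begin{theorem}\label{thm:main}
Let $\mathcal C$ be a class of networks that is closed under topological minors.
\begin{enumerate}
\item[(i)] If some planar network is not in~$\mathcal C$, then there is an FPRAS for $Z(N;\blambda)$ on networks $N\in\mathcal C$.
\item[(ii)] Otherwise, approximating $Z(N;\blambda)$ on~$\mathcal C$ is as hard as approximating $\Ztilde(\calM;\bgamma)$ for arbitrary binary matroids. In particular it is \#BIS-hard.
\end{enumerate}
\end{theorem}

Thus there is an FPRAS for $H$-free networks, for every fixed planar~$H$. The exponent of the running time depends on~$H$. No decomposition has to be supplied with the input, and the networks need not be planar or have bounded treewidth.

Graphic matroids are one example, since they need no equality nodes. Cographic matroids are another, since they have realisations in which every parity node has a pendant edge. For a new example, take a plane network in which all equality nodes lie on the outer face. This describes a planar ferromagnet with any number of multi-spin couplings along its boundary. It is $H$-free when $H$ is $K_4$ with four equality nodes. As far as we know, no FPRAS was available even in this case.

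The theorem combines with the operations used in matroid structure theory. Fix a planar network~$H$ and an integer~$k$. Call a binary matroid \emph{basic} if it is supplied together with an $H$-free network realising a matroid on the same ground set, such that the two rank functions differ everywhere by at most~$k$.

\begin{corollary}\label{cor:sums}
There is an FPRAS for $\Ztilde(\calM;\bgamma)$ when $\calM$ is presented as the result of starting from a basic matroid and repeatedly forming a 1-, 2- or 3-sum with a basic matroid.
\end{corollary}

For suitable~$H$, the basic matroids include the parts in Seymour's decomposition of regular matroids~\cite{Seymour}, and all bounded-rank perturbations of those parts.

Two larger questions remain open. We do not decide whether there is an FPRAS for all binary matroids, so the two cases of Theorem~\ref{thm:main} are distinct only if that problem has none. Nor do we prove that every proper minor-closed class of binary \emph{matroids} has an FPRAS. Geelen, Gerards and Whittle have announced a structure theorem for such classes~\cite{GGW13,GGW15}, and our results are designed with its ingredients in mind. We know of no complete statement and proof of that theorem, and we do not use it.

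The proof of (i) has two parts. In Section~\ref{sec:decomp} we show that an $H$-free network can be cut, along edge cuts of bounded size, into parts in which one of the two node types cannot form a large wall. Passing to the dual if necessary, the difference of any two configurations of such a part has bounded treewidth. Related structure for minors with marked vertices appears in \cite{MSW,PTW}, and Thilikos and Wiederrecht~\cite{TW} prove a dichotomy in a similar spirit for counting perfect matchings exactly.

In Section~\ref{sec:replicas} we sample from each part. The methods of \cite{JS,McQ} unwind a difference along paths, with a bounded number of defects at any time. Our differences branch like trees, and trees have unbounded pathwidth. We therefore use the replica method from OpenAI's FPRAS for perfect matchings in general graphs~\cite{OpenAI}; see also Liu and Meng~\cite{LM}. From that work we take the idea of replacing a canonical path by a signed identity whose terms are paid for by exchanges with a second replica. We also take the ladder of replicas and the product-space argument (Lemma~\ref{lem:gap}). The new ingredient there is the two-replica inequality for differences of bounded treewidth (Lemma~\ref{lem:pair}). Section~\ref{sec:alg} assembles the parts. The idea of replacing a solved part by a constant-size summary comes from~\cite{GJregular}.

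\section{Network preliminaries}\label{sec:prelim}

It is convenient to work with a class of objects that is closed under duality and contraction. For a set $Y$ of nodes, $\delta(Y)$ denotes the set of edges with exactly one end in~$Y$, and $E(v)$ denotes the set of edges at node~$v$.

A \emph{model}~$\calG$ is a loopless multigraph in which each node~$v$ carries a rational probability distribution $\rho_v$ on the subspaces of $\F^{E(v)}$. Let $f_v(z)$ be the probability that a subspace drawn from~$\rho_v$ contains~$z$. For a choice $\bU=(U_v)$ of subspaces, put $\rho(\bU)=\prod_v\rho_v(U_v)$. Let $C(\bU)$ be the space of assignments of bits to edges whose restriction to $E(v)$ lies in~$U_v$ for every~$v$. Define
$$
Z(\calG)=\sum_x\prod_v f_v(x|_{E(v)})=\sum_{\bU}\rho(\bU)\,|C(\bU)|.
$$
The \emph{cluster distribution} of~$\calG$ gives $\bU$ probability $\rho(\bU)|C(\bU)|/Z(\calG)$.

A weighted network is a model with the same partition function. Each original node gets its fixed subspace. Each edge~$e$ is subdivided by a \emph{weight node}, whose subspace is $\{00,11\}$ with probability~$\lambda_e$ and $\{00\}$ otherwise.

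We need two constructions. The \emph{dual} model $\calG^*$ has the same graph, with $\rho^*_v(U^\perp)$ proportional to $\rho_v(U)|U|$. Duality interchanges parity and equality nodes of degree~3.

Next, for a set $Y$ of nodes, let $\calG_Y$ be obtained by contracting all nodes outside~$Y$ to one node~$o$, with $U_o=\{0\}$. Given subspaces for the nodes of~$Y$, let $B\subseteq\F^{\delta(Y)}$ be the space of assignments to $\delta(Y)$ that extend to the edges inside~$Y$ while satisfying the constraints in~$Y$. Let $\rho_Y$ be the distribution of~$B$ under the cluster distribution of~$\calG_Y$. Write $\calG/Y$ for the model in which $Y$ is contracted to a node with distribution~$\rho_Y$.

\begin{lemma}\label{lem:models}
The following hold for every model~$\calG$.
\begin{enumerate}
\item[(i)] Changing $\rho_v$ by $\xi$ in total variation distance multiplies $Z(\calG)$ by a factor between $1-2^{\deg v}\xi$ and $1+2^{\deg v}\xi$.
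\item[(ii)] The map $\bU\mapsto(U_v^\perp)$ carries the cluster distribution of~$\calG$ to that of~$\calG^*$, and $Z(\calG)/Z(\calG^*)$ is easily computed.
\item[(iii)] $Z(\calG)=Z(\calG_Y)\,Z(\calG/Y)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Write $Z(\calG)=\sum_U\rho_v(U)z(U)$. Imposing $\deg v$ linear equations reduces the size of a space by a factor of at most $2^{\deg v}$. Hence $z(\{0\})\le z(U)\le2^{\deg v}z(\{0\})$, and the claim follows.

(ii) Suppose there are $m$ edges, and give each half-edge its own bit. The space $D$ of assignments in which the two halves of every edge agree satisfies $D^\perp=D$ and $|D|=2^m$. With $U=\bigoplus_vU_v$ we obtain
$$
|C(\bU)|=|U\cap D|=\frac{|U|\,|D|}{|U+D|}=2^{-m}\,|U|\,|U^\perp\cap D|.
$$
Multiplying by $\rho(\bU)$ gives both statements.

(iii) Fix the subspaces in~$Y$. Every vector in~$B$ has the same number of extensions, and that number is $|C(\bU)|$ in~$\calG_Y$. So summing $\prod_{v\in Y}f_v$ over the edges inside~$Y$, with $z$ on~$\delta(Y)$, gives $Z(\calG_Y)\Pr[z\in B]$.
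\end{proof}

A \emph{parity node} of a model is a node of degree~3 whose subspace is always the even-weight subspace. A model is \emph{$(\Delta,w)$-narrow} if its maximum degree is at most~$\Delta$, and every subgraph in which all parity nodes have degree at most~2 has treewidth at most~$w$.

\section{Walls and decomposition}\label{sec:decomp}

An \emph{$h$-wall} is a graph with all degrees 2 or~3 that is the union of $h$ disjoint paths (the \emph{rows}) and another $h$ disjoint paths (the \emph{columns}). Each row meets each column in a path. All rows meet the columns in the same order, and all columns meet the rows in the same order. Any $g$ consecutive rows and $g$ consecutive columns, with pendant paths removed, form a \emph{$g$-subwall}. The nodes of degree~3 are the \emph{branch nodes}. A wall in a network has \emph{type~$a$} if all its branch nodes have type~$a$.

We use two results of Robertson and Seymour. A graph with no $h$-wall has treewidth bounded by a function of~$h$~\cite{RS10,RST}. For fixed~$\ell$, one can find $\ell$ internally disjoint paths between prescribed pairs of nodes, if they exist, in polynomial time~\cite{RS13}.

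A wall \emph{lies in} a node set~$X$ if $X$ contains one of its rows. Suppose that $|\delta(X)|<h$. Then an $h$-wall has a row and a column containing no edge of~$\delta(X)$, and all such \emph{uncut} rows and columns are on one side of the cut. So the wall lies in exactly one of $X$ and its complement. If $|\delta(X)|<g$, then every $g$-subwall lies on that same side. Two walls are \emph{$k$-separated} if, for some $X$ with $|\delta(X)|<k$, one lies in~$X$ and the other in its complement.

The following proposition is the only consequence of $H$-freeness that we need. Its proof is purely graph-theoretic and is given in the appendix.

\begin{proposition}\label{prop:sep}
For every planar network~$H$ there are $k$ and $h_0$ such that, in an $H$-free network, a parity wall and an equality wall with at least $h_0$ rows each are always $k$-separated.
\end{proposition}

Fix $H$, and put $K=2k+4$ and $h=\max\{h_0,10K\}$. Say that a set $P$ is \emph{tight} for an $h$-wall~$W$ if $W$ lies in~$P$, $|\delta(P)|\le K$, and $|\delta(X)|\ge|\delta(P)|$ for every $X\subseteq P$ in which $W$ lies. The next lemma says that a tight set can stand in for a node of the wall's type.

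\begin{lemma}\label{lem:tight}
Suppose that $P$ is tight for~$W$. Then $W$ has a branch node $v\in P$ with the following property. For any $j\le3$ edges of $\delta(P)$, there are $j$ paths from~$v$ which end with these edges, otherwise stay in~$P$, and have no node of $P$ but $v$ in common.
\end{lemma}

\begin{proof}
Choose an uncut row and an uncut column in the middle third of~$W$, and let $v$ be a branch node on both. Three edge-disjoint paths in~$P$ leave~$v$, two along the row and one along the column. Each meets more than $K+2$ columns or more than $K+2$ rows.

As the degree is at most~3, it is enough to find $j$ edge-disjoint paths. If there are none, Menger's theorem gives a set $X$ with $v\in X\subseteq P$ and $c+j_X<j$. Here $c$ is the number of edges between $X$ and $P-X$, and $j_X$ is the number of chosen edges with an end in~$X$. In particular $c\le2$ and $|\delta(X)|\le K+2$.

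If $W$ lay outside~$X$, at most $K+2$ rows and $K+2$ columns would meet~$X$. All three paths would then leave~$X$, contradicting $c\le2$. So $W$ lies in~$X$, and $|\delta(X)|\ge|\delta(P)|$. This says that $c$ is at least the number of edges of $\delta(P)$ with an end in $P-X$. Hence $c\ge j-j_X$, a contradiction.
\end{proof}

Given a node set~$Y$ and disjoint subsets $Y_1,\dots,Y_q$, the \emph{torso} is obtained by contracting each $Y_i$ to a node~$y_i$, and the complement of~$Y$ to a node~$o$. These contracted nodes have no type.

\begin{lemma}\label{lem:decomp}
There are a constant $w$ and a polynomial-time algorithm for the following task. The input is an $H$-free network and a non-empty node set $Y$ with $|\delta(Y)|\le K$. The output is a type~$b$ and disjoint sets $Y_1,\dots,Y_q$, whose union is a proper subset of~$Y$, such that
\begin{enumerate}
\item[(i)] $|\delta(Y_i)|\le K$ for all~$i$, and
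\item[(ii)] every subgraph of the torso in which the nodes of type~$b$ have degree at most~2 has treewidth at most~$w$.
\end{enumerate}
\end{lemma}

\begin{proof}
Pick $u\in Y$. Call an $h$-wall \emph{detachable} if it lies in some $P\subseteq Y-u$ with $|\delta(P)|\le K$. We claim that, for some type~$a$, every $h$-wall of type~$a$ that lies in~$Y$ is detachable.

If not, two walls of opposite types lie in~$Y$ and neither is detachable. Proposition~\ref{prop:sep} gives a set $X$ with $|\delta(X)|<k$ that separates them. Replacing $X$ by its complement if necessary, at most $K/2$ edges of $\delta(Y)$ have an end in $X\cap Y$. Then $P=(X\cap Y)-u$ satisfies $|\delta(P)|\le K/2+(k-1)+3=K$. The wall that lies in~$X$ has a row avoiding $\delta(X)$, $\delta(Y)$ and~$u$, so it lies in~$P$. This proves the claim. Let $b$ be the type other than~$a$.

For each $h$-wall~$W$ of type~$a$ lying in~$Y$, consider the subsets of $Y-u$ in which $W$ lies. Let $P(W)$ be one that minimises $|\delta(P)|$ and, subject to that, minimises~$|P|$. It is tight for~$W$.

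Any two of these sets, $P=P(W)$ and $P'=P(W')$, are nested or disjoint. Indeed, suppose that $W$ lies in~$P'$. Then $W$ lies in $P\cap P'$, because $h>2K$, and $W'$ lies in $P\cup P'$. By submodularity, $|\delta(P\cap P')|\le|\delta(P)|$, so $P\subseteq P'$. The case in which $W'$ lies in~$P$ is symmetric. In the remaining case, $W$ lies in $P-P'$ and $W'$ lies in $P'-P$. Since
$$
|\delta(P-P')|+|\delta(P'-P)|\le|\delta(P)|+|\delta(P')|,
$$
minimality forces $P-P'=P$. Let $Y_1,\dots,Y_q$ be the maximal sets $P(W)$. Then (i) holds, and every $h$-wall of type~$a$ that lies in~$Y$ lies in some~$Y_i$.

For (ii), suppose that the torso contains an $h$-wall which avoids~$o$ and has no branch node of type~$b$. Use Lemma~\ref{lem:tight} to replace each $y_i$ on this wall by a path, or by three paths meeting at a node of type~$a$. The result is an $h$-wall of type~$a$ inside~$Y$, with at most one branch node in each~$Y_i$. Such a wall lies in no~$Y_i$, which is a contradiction. So a subgraph as in (ii), with $o$ deleted, has no $h$-wall and has bounded treewidth.

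It remains to find the sets. Up to subdivision there are boundedly many $h$-walls, and so polynomially many placements of the branch nodes. For each placement, the disjoint paths algorithm finds a wall if there is one. Two walls with the same placement lie on the same side of every cut of size at most~$K$, since some row is uncut in both. So one wall per placement suffices. Finally, $P(W)$ is found by computing, for each row of~$W$, the smallest side of a minimum cut between that row and the complement of $Y-u$.
\end{proof}

\section{Replicas}\label{sec:replicas}

This section proves the following.

\begin{proposition}\label{prop:narrow}
Fix $\Delta$ and $w$. For $(\Delta,w)$-narrow models there is an FPRAS for~$Z$. There is also a sampler for the cluster distribution with total variation error~$\xi$, running in time polynomial in the input size and~$\xi^{-1}$.
\end{proposition}

Let the model have $n$ nodes and $m$ edges. We write $A\lesssim B$ if $A\le(n+m+1)^{O(1)}B$, where the implied constant is computable from $\Delta$ and~$w$.

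Let $L_v$ be the even-weight subspace if $v$ is a parity node, and all of $\F^{E(v)}$ otherwise. A \emph{configuration} is a vector $x=(x_v)\in\prod_vL_v$, so each half-edge has its own bit. Let $\partial x$ be the set of \emph{defects} of~$x$, meaning the edges whose two halves disagree. The map $\partial$ is linear. Put
$$
\mu(x)=Z^{-1}\prod_vf_v(x_v).
$$
For each~$\bU$, the solutions of $\partial x=s$ in $\bigoplus_vU_v$ form a coset of the solutions of $\partial x=0$, or else there are none. Hence
\begin{equation}\label{eq:griffiths}
\mu(\{x:\partial x=s\})\le\mu(\{x:\partial x=0\})=1\quad\text{for every }s.
\end{equation}
Define the constants
$$
b=2\Delta(w+1),\quad p=(\Delta+1)(w+1),\quad c_0=(p+1)b,\quad c=c_0+pb.
$$
Let $\Omega_j$ be the set of configurations with at most $j$ defects, and let $\Omega=\Omega_c$. By~(\ref{eq:griffiths}), $1\le\mu(\Omega)\le(m+1)^c$.

For a configuration~$d$, let $G(d)$ be the subgraph formed by the nodes with $d_v\ne0$ and the edges whose two halves are both~1. Parity nodes have degree at most~2 in it, so its treewidth is at most~$w$. For a node set~$S$, let $d_S$ agree with $d$ on~$S$ and vanish elsewhere. If $d=x+y$, then adding $d_S$ to both $x$ and~$y$ exchanges their values on~$S$, so
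\begin{equation}\label{eq:swap}
\mu(x+d_S)\,\mu(y+d_S)=\mu(x)\,\mu(y).
\end{equation}

\begin{lemma}\label{lem:tree}
Each component of $G(d)$ is the root of a tree of node sets with the following properties. Every set is connected in $G(d)$ and is left by at most $b$ edges of~$G(d)$. The leaves are singletons. Every other set is partitioned by its children, of which there are at least $2$ and at most~$p$.
\end{lemma}

\begin{proof}
Let $S$ be connected, with $|S|\ge2$ and at most $b$ edges leaving it. By the treewidth bound there is a non-empty $Q\subseteq S$, with $|Q|\le w+1$, such that each component of $S-Q$ is incident with at most $b/2$ of those edges. There are at most $\Delta(w+1)$ components, and each is left by at most $b/2+\Delta(w+1)=b$ edges. Take these components and the singletons of~$Q$ as the children.
\end{proof}

We fix such trees for each~$d$. They are used only in the analysis.

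A \emph{piece} is a non-zero configuration $a$ with $G(a)$ connected and $|\partial a|\le c$. It \emph{occurs in}~$d$ if $a_v=d_v$ whenever $a_v\ne0$. In that case its support is a component of $G(d)-\partial a$. So, given~$d$, the piece is determined by $\partial a$ and one node of its support, and only polynomially many pieces occur in~$d$.

Call $(x,y,a)$ an \emph{exchange} if the piece $a$ occurs in $x+y$, and $x$, $y$, $x+a$, $y+a$ all belong to~$\Omega$. For functions $g,g':\Omega\to\mathbb R$ define
\begin{align*}
\calL(g)&=\sum_{x,x'}\min\{\mu(x),\mu(x')\}\,\big(g(x)-g(x')\big)^2,\\
\calX&=\sum_{(x,y,a)}\mu(x)\mu(y)\,\big(g(x+a)-g(x)+g'(y+a)-g'(y)\big)^2.
\end{align*}
The first sum is over pairs in~$\Omega$ that differ at one node, and the second is over exchanges.

\begin{lemma}\label{lem:pair}
Suppose that $\mu$ is positive, and let $\pi$ be its normalised restriction to~$\Omega$. Then $\Var_\pi(g)\lesssim\calL(g)+\calL(g')+\calX$ for all $g$ and~$g'$.
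\end{lemma}

\begin{proof}
We may assume that $g$ and $g'$ have $\mu$-mean zero on~$\Omega_0$. Put $V_j(g)=\sum_{x\in\Omega_j}\mu(x)g(x)^2$. Since $\Var_\pi(g)\le V_c(g)$, it is enough to bound~$V_c(g)$.

\smallskip\noindent\emph{Step 1: an increment depends little on its surroundings.}
Fix a piece~$a$ and $x\in\Omega$ with $x+a\in\Omega$. The triple $(x,y,a)$ is an exchange exactly when $y$ and $y+a$ are in~$\Omega$ and $y=x+a$ on the support of~$a$. This set of~$y$ depends on $x$ only through its values on that support. Let $M(a,x)$ be the $\mu$-weighted mean of $g'(y)-g'(y+a)$ over the set. Then $M(a,x)$ also depends on~$x$ only through those values, and Jensen's inequality gives
\begin{equation}\label{eq:guide}
\sum_{(x,y,a)}\mu(x)\mu(y)\,\big(g(x+a)-g(x)-M(a,x)\big)^2\le\calX.
\end{equation}

\smallskip\noindent\emph{Step 2: few defects.}
Let $x\in\Omega_{c_0}$, $y\in\Omega_0$ and $d=x+y$. For disjoint node sets $J$ and~$S$ put
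$$
D(J,S)=g(x+d_J+d_S)-g(x+d_J).
$$
Let $K_1,K_2,\dots$ be the components of~$G(d)$, and let $J_i=K_1\cup\dots\cup K_{i-1}$. Then $g(y)-g(x)=\sum_iD(J_i,K_i)$. If a set $S$ in the tree of~$K_i$ has children $S_1,S_2,\dots$, then
$$
D(J_i,S)=\sum_lD(J_i,S_l)+\sum_l\big[D(J_i\cup S_1\cup\dots\cup S_{l-1},\,S_l)-D(J_i,S_l)\big].
$$
Apply this identity recursively. In each square bracket, subtract $M(d_{S_l},x)$ from both terms. The trees contain at most $2n$ sets. So $g(y)-g(x)$ becomes a sum of at most $n$ \emph{leaf terms} $D(J,\{v\})$, and at most $4n$ \emph{centred terms} $\pm(D(J,S)-M(d_S,x))$.

In each term, both $J$ and $J\cup S$ are unions of whole components and at most $p$ tree sets, where $S=\{v\}$ for a leaf term. So adding $d_J$ or $d_J+d_S$ to either $x$ or~$y$ gives a configuration with at most $c_0+pb=c$ defects. Also, $d_S$ is a piece.

Number the terms in a way that depends only on~$d$, and fix a number. The map
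$$
(x,y)\mapsto(x',y')=(x+d_J,\,y+d_J)
$$
preserves~$d$, so it is injective, and by~(\ref{eq:swap}) it preserves $\mu(x)\mu(y)$. We bound the sum, over $x$ and~$y$, of $\mu(x)\mu(y)$ times the square of the chosen term.

For a centred term, $(x',y',d_S)$ is an exchange. Since $J$ and $S$ are disjoint, $M(d_S,x)=M(d_S,x')$. So the contribution is at most~$\calX$, by~(\ref{eq:guide}).

For a leaf term, fix $x'$ and $x''=x'+d_{\{v\}}$. The sum of $\mu(x')\mu(y')$ over the possible~$y'$ is at most $\mu(\Omega)\mu(x')$. By~(\ref{eq:swap}) it is also at most $\mu(\Omega)\mu(x'')$. So the contribution is at most $\mu(\Omega)\calL(g)$.

The inequalities of Jensen and Cauchy--Schwarz now give
$$
V_{c_0}(g)\le\sum_{x\in\Omega_{c_0}}\sum_{y\in\Omega_0}\mu(x)\mu(y)\big(g(x)-g(y)\big)^2\lesssim\calL(g)+\calX.
$$
By symmetry, $V_{c_0}(g')\lesssim\calL(g')+\calX$.

\smallskip\noindent\emph{Step 3: many defects.}
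Let $x$ have exactly $j$ defects, where $c_0<j\le c$. Let $y\in\Omega_0$ and $d=x+y$, so that $\partial d=\partial x$. Assign each defect of~$d$ to the end at which its bit is~1.

If some component of~$G(d)$ has between $1$ and $pb$ defects, let $S$ be that component. Otherwise some component has more than~$pb$, and we let $S$ be a minimal tree set with more than $b$ defects. This set is not a singleton, as $\Delta\le b$, so it has at most $pb$ defects.

In both cases $a=d_S$ is a piece with $|\partial a|\le c_0$. Adding it to~$x$ removes more defects than it creates. Thus $x+a\in\Omega_{j-1}$ and $y+a\in\Omega_{c_0}$. Write
\begin{align*}
g(x)={}&-\big[g(x+a)-g(x)+g'(y+a)-g'(y)\big]\\
&+g(x+a)+g'(y+a)-g'(y).
\end{align*}
The piece depends only on~$d$, so $(x,y)\mapsto(x+a,y+a)$ is injective. Square, multiply by $\mu(x)\mu(y)$, and sum. Using~(\ref{eq:swap}), we get
$$
V_j(g)-V_{j-1}(g)\le4\calX+4\mu(\Omega)\big(V_{j-1}(g)+2V_{c_0}(g')\big).
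$$
Since $c$ is a constant, induction on~$j$ completes the proof.
\end{proof}

Lemma~\ref{lem:pair} concerns only functions of the form $g(x)+g'(y)$. To obtain a spectral gap we build a ladder of replicas, following~\cite{OpenAI}.

For $t=0,1,\dots,T$ put $\eta_t=(1-1/(2n))^t$. \emph{Tier~$t$} is the model in which each node uses the subspace~$L_v$ with probability~$\eta_t$, and otherwise uses~$\rho_v$. It is narrow, and its node functions on~$L_v$ are $f_v+\eta_t(1-f_v)$, which are positive. The products of the node functions in adjacent tiers differ by a factor of at most~2. Let $\pi_t$ be the distribution~$\pi$ of tier~$t$. The distribution $\pi_0$ is uniform on~$\Omega$. It can be sampled by linear algebra, because $\Omega$ is a union of polynomially many cosets of one subspace.

For $t\ge1$, a \emph{pair update} of $(x,y)\in\Omega^2$ makes one of three proposals, each with probability~$1/3$. The first two replace the value of $x$ (respectively~$y$) at a random node~$v$ by a random element of~$L_v$. The third chooses a random node and a random set of at most $c$ edges. If these determine a piece $a$ occurring in $x+y$, it proposes $(x+a,y+a)$. All proposals are symmetric. A proposal in~$\Omega^2$ is accepted by the Metropolis rule for $\pi_t\times\pi_{t-1}$, and any other is rejected.

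Let $\calE$ be the Dirichlet form of this update. Each move counted in $\calL$ or~$\calX$ is proposed with at least inverse polynomial probability, and adjacent tiers are comparable. So Lemma~\ref{lem:pair} gives a computable integer $\Gamma\lesssim1$ with
\begin{equation}\label{eq:additive}
\Var_{\pi_t}(g)\le\Gamma\,\calE\big(g(x)+g'(y)\big)\quad\text{for all }g,g'.
\end{equation}

Take $R=8\Gamma$ replicas at each tier, and let $\nu$ be the product of their distributions. A \emph{move} either resamples one replica of tier~0, or applies a pair update to two replicas in adjacent tiers. Let $\Lambda$ be the number of moves. Consider the chain that performs a uniformly random move at each step.

\begin{lemma}\label{lem:gap}
This chain is reversible with respect to~$\nu$, and its spectral gap is at least $1/(2\Lambda)$.
\end{lemma}

\begin{proof}
Each move is reversible. List the replicas $x_1,x_2,\dots$ in order of increasing tier. For a function~$F$ of all the replicas, put $F_i=\Ex[F\mid x_{\ge i}]-\Ex[F\mid x_{>i}]$. Then $\Var F=\sum_i\|F_i\|^2$, with norms in $L^2(\nu)$. If $i$ is in tier~0, then $\|F_i\|^2$ is at most the Dirichlet form of~$F$ for the move that resamples~$x_i$.

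Otherwise let $j$ be a replica in the tier below~$i$. Let $\calE_{ij}$ be the Dirichlet form, under~$\nu$, of their pair update. Put $G=\Ex[F\mid x_j,x_{\ge i}]$. In the orthogonal (Hoeffding) decomposition of~$F$, let $I_{ji}$ be the sum of the components whose two smallest indices are $j$ and~$i$.

For fixed $x_{>i}$, the function $G-I_{ji}$ is $F_i$ plus a function of~$x_j$. Apply~(\ref{eq:additive}) and average over~$x_{>i}$ to get
$$
\|F_i\|^2\le\Gamma\,\calE_{ij}(G-I_{ji})\le2\Gamma\,\calE_{ij}(F)+4\Gamma\,\|I_{ji}\|^2.
$$
The last step uses $\calE_{ij}(G)\le\calE_{ij}(F)$, which is Jensen's inequality, and $\calE_{ij}(I_{ji})\le2\|I_{ji}\|^2$.

Average over the $R$ choices of~$j$, and sum over~$i$. Distinct pairs $(j,i)$ use disjoint sets of components, so $\sum\|I_{ji}\|^2\le\Var F$. Since $R=8\Gamma$, it follows that $\Var F$ is at most $\frac12\Var F$ plus the sum of the Dirichlet forms of all the moves.
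\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:narrow}]
Choose $T$ least with $\eta_T\le\xi/(4n2^\Delta)$. Then $\Lambda$ and $\log(1/\min\nu)$ are polynomially bounded. By Lemma~\ref{lem:gap}, the lazy version of the chain mixes in polynomial time from the all-zero state.

A replica of tier~$T$ has no defects with probability at least $(m+1)^{-c}$, so repetition yields a defect-free sample~$x$ from that tier. The weights of tier~$T$ dominate the original ones. By Lemma~\ref{lem:models}(i), they increase $Z$ by a factor of at most $(1+2^\Delta\eta_T)^n$. So $x$ can be made to have total variation distance at most~$\xi$ from the restriction of~$\mu$ to~$\Omega_0$. Given~$x$, draw each $U_v$ independently from~$\rho_v$, conditioned on containing~$x_v$. For an exact sample~$x$ this gives exactly the cluster distribution.

To estimate~$Z$ we use self-reducibility~\cite{JVV}. Fix the subspaces one node at a time, choosing the most frequent value in a sample and estimating its conditional probability. Each node has boundedly many values, and fixing one leaves the model narrow. At the end, compute $|C(\bU)|$ by linear algebra, and divide $\rho(\bU)|C(\bU)|$ by the product of the estimated probabilities.
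\end{proof}

\section{The algorithm}\label{sec:alg}

\begin{proof}[Proof of Theorem~\ref{thm:main}(i)]
Let $H$ be a planar network outside~$\mathcal C$, so that every member of $\mathcal C$ is $H$-free. Let the input~$N$ have $n$ nodes.

Apply Lemma~\ref{lem:decomp} to the set of all nodes, and then recursively to each set that it returns. This gives a tree of sets. There are at most $n$ of them, since each contains a node that is in none of its children.

Convert $N$ to a model, and include in each set the weight nodes of the edges with both ends in that set. Process the sets from the leaves upwards. When $Y$ is reached, its children have already been contracted. If $\calG$ is the current model, then the graph of $\calG_Y$ is a subdivision of the torso at~$Y$. Subdividing edges does not raise treewidth above $\max\{w,2\}$.

So if the type returned for~$Y$ is parity, then $\calG_Y$ is $(K,\max\{w,2\})$-narrow. If the type is equality, then the same is true of its dual. In either case, Proposition~\ref{prop:narrow} and Lemma~\ref{lem:models}(ii) allow the following steps.
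\begin{description}
\item[Step 1] Estimate $Z(\calG_Y)$ within a factor $e^{\pm\epsilon/(2n)}$.
\item[Step 2] Estimate $\rho_Y$ within total variation distance $\epsilon/(2^{K+2}n)$, by sampling from the cluster distribution of~$\calG_Y$. Polynomially many samples suffice, since $\F^{\delta(Y)}$ has boundedly many subspaces.
\item[Step 3] Contract $Y$ to a node carrying the estimated distribution.
\end{description}
Run Steps 1 and~2 with failure probability at most $1/(8n)$ each. Output the product of the estimates from Step~1.

Assume $\epsilon\le1$, and consider the product of the estimates so far and the partition function of the current model. It starts at $Z(N;\blambda)$ and ends at the output. By Lemma~\ref{lem:models}(i) and~(iii), a successful round changes it by a factor within $e^{\pm\epsilon/n}$. All rounds succeed with probability at least~$3/4$. The estimated distributions are empirical frequencies, so all numbers have polynomial length, and the running time is polynomial.
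\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(ii)]
Given a binary matrix, create a parity node for each row and an equality node for each column. Join them where the entry is~1. Give each column node a pendant edge, ending at an equality node, to represent that element. Replace nodes of large degree by trees of degree-3 nodes of the same type. This network realises the matroid.

Draw it in the plane, and replace each crossing by the standard exclusive-or swap. This is a ladder with three rungs. Each rung joins an equality node on one rail to a parity node on the other, with the directions alternating. The bits on the rails change as
$$
(x,y)\mapsto(x,x+y)\mapsto(y,x+y)\mapsto(y,x).
$$
The result is a planar realisation of polynomial size, and it belongs to~$\mathcal C$. By~(\ref{eq:realise}), its partition function determines $\Ztilde(\calM;\bgamma)$ up to a known factor. The \#BIS-hardness follows from~\cite{GJbinary}.
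\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:sums}]
Let $\mathcal P$ be basic, and let $\mathcal P'$ be the matroid realised by its network. Deleting or contracting an element of~$\mathcal P'$ amounts to setting $\lambda_e=0$ or $\lambda_e=1$. So Theorem~\ref{thm:main} gives an FPRAS for all weighted minors of~$\mathcal P'$. By self-reducibility we can then sample sets~$A$ approximately in proportion to their terms in~(\ref{eq:tutte}). The ratio $\Ztilde(\mathcal P;\bgamma)/\Ztilde(\mathcal P';\bgamma)$ is the mean of $2^{r_{\mathcal P'}(A)-r_{\mathcal P}(A)}$, which lies in $[2^{-k},2^k]$. This gives an FPRAS for~$\mathcal P$. The same argument, with $2k$ in place of~$k$, applies to its minors.

For the sums we use \cite[Lemmas 13 and~14, and Section~4.1]{GJregular}, which show the following. Suppose that $\calM$ is a 2- or 3-sum of binary matroids $\calM'$ and~$\mathcal P$. Take estimates of the partition functions of at most four minors of~$\mathcal P$, with relative error a small constant times~$\epsilon$. From these one can compute a factor~$\zeta$, and non-negative weights for the common elements, such that $\zeta\Ztilde(\calM';\bgamma')$ is within $e^{\pm\epsilon}$ of $\Ztilde(\calM;\bgamma)$. Here $\bgamma'$ consists of the new weights together with the old weights on the rest of~$\calM'$. For a 1-sum the partition functions multiply. Remove the basic matroids in reverse order, dividing the permitted error equally among them.
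\end{proof}

\section{Appendix}

This appendix proves Proposition~\ref{prop:sep}. We first show how to find~$H$ in a wall, and then treat the case of two disjoint walls.

\begin{lemma}\label{lem:route}
For every planar network $H$ and every $g\ge3$, there is an even $r=r(H,g)\ge2g$ with the following property. Suppose that every $g$-subwall in the left half of an $r$-wall has a parity branch node, and every $g$-subwall in the right half has an equality branch node. Then $H$ is a topological minor of the wall.
\end{lemma}

\begin{proof}
A homeomorphism of the plane can move finitely many points to any prescribed distinct positions. So $H$ can be drawn in a square with its parity nodes in the left half and its equality nodes in the right half. We may take the drawing to follow the lines of a fixed square grid.

Represent these lines by rows and columns of the wall, spaced $10g$ apart. This gives a subdivision of~$H$. Around each node of degree~3, take a $5g$-subwall, and choose a branch node of the required type in its central $g$-subwall. Within the $5g$-subwall, no two other nodes separate this node from the three points where the drawing enters. Menger's theorem joins it to those points by three internally disjoint paths. Replace that portion of the drawing by these paths.
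\end{proof}

\begin{lemma}\label{lem:link}
For every planar network $H$ there is $g$ with the following property. If a network has a parity $g$-wall $A$ and an equality $g$-wall~$B$ that are disjoint and not $g$-separated, then it has $H$ as a topological minor.
\end{lemma}

\begin{proof}
Put $r=r(H,3)$, $s=8r^2$ and $g=(s+1)r$. In each wall choose $s+1$ disjoint \emph{strips}. A strip consists of $r/2$ consecutive columns and the segments of the rows between them. Mark a node of the $i$th strip on the $i$th row.

There are $s$ disjoint paths from the marks of~$A$ to the marks of~$B$. Otherwise, fewer than $s$ nodes meet all such paths. Let $X$ be the set of nodes reachable from the marks of~$A$ while avoiding those nodes. Then $|\delta(X)|<3s\le g$. Some marked row of~$A$ is inside~$X$, and some marked row of~$B$ is outside it, contrary to assumption.

Choose the paths to use as few edges outside the strips as possible. They then avoid every strip whose mark is not an end of one of them. For otherwise, walk inside that strip from its mark until a path is first met, and reroute that path to end at this mark. The discarded segment joined two different strips, so the number of outside edges drops. Hence there are strips $S_A$ of~$A$ and $S_B$ of~$B$ that all the paths avoid.

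At least $s/4$ of the paths start on one side of~$S_A$ and end on one side of~$S_B$. Extend these along the marked rows until they reach $S_A$ and~$S_B$. Every node is on at most two of the resulting walks. By Menger's theorem there are $s/8=r^2$ disjoint paths, internally disjoint from both strips, which join row ends on one side of~$S_A$ to row ends on one side of~$S_B$.

By the Erd\H os--Szekeres theorem, $r$ of these paths preserve the order of the rows, or $r$ of them reverse it. Together with the strips they contain an $r$-wall. Its branch nodes are parity nodes in the left half and equality nodes in the right half. Apply Lemma~\ref{lem:route}.
\end{proof}

Recall that a \emph{tangle} of order~$\theta$ chooses a small side and a big side for each vertex separation of order less than~$\theta$, so that no three small sides cover the graph. We use the grid theorem in the following form~\cite{RS10,RST}. For every $r$ there is $\theta\ge r$ such that, for every tangle of order~$\theta$, some $r$-wall has a row disjoint from the small side of each separation of order less than~$r$. We also use Mader's theorem that a graph of average degree at least $4\ell$ has an $\ell$-connected subgraph~\cite[Section~1.4]{Diestel}.

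\begin{proof}[Proof of Proposition~\ref{prop:sep}]
Take $g$ from Lemma~\ref{lem:link}, put $r=r(H,g)$, and take $\theta$ from the grid theorem for~$r$. Set $t=48\theta$, $k=g$ and $h_0=16tg$. Suppose that a parity wall~$A$ and an equality wall~$B$, each with at least $h_0$ rows, are not $g$-separated. We show that $H$ is a topological minor.

Choose disjoint $g$-subwalls $A_1,\dots,A_{16t}$ of~$A$, and disjoint $g$-subwalls $B_1,\dots,B_{16t}$ of~$B$. All of them lie on the same side of every cut of size less than~$g$. By Lemma~\ref{lem:link}, we may assume that each $A_i$ meets each~$B_j$.

Partition the nodes of each $A_i$ into connected \emph{cells}, each meeting between $t$ and $3t$ of the~$B_j$. To do so, root a spanning tree at a leaf, so that each node has at most two children. Repeatedly cut off a minimal rooted subtree meeting at least $t$ of the~$B_j$. It meets at most $2t-1$ of them. Add the remainder to the last cell. Partition each $B_j$ into cells in the same way, with the roles reversed. The intersection graph of all the cells has minimum degree at least~$t$.

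Choose $i$ and $j$ uniformly at random, and discard every cell that meets $A_i\cup B_j$. A given cell is discarded with probability at most $(3t+1)/(16t)\le1/4$. So a given edge of the intersection graph survives with probability at least~$1/2$. Fix $i$ and $j$ for which the surviving graph has average degree at least $t/2=24\theta$. It has a $6\theta$-connected subgraph~$I$. Let $G'$ be the subgraph of the network induced by the nodes in the cells of~$I$. It is disjoint from $A_i$ and~$B_j$.

Each node is in at most two cells. So, for a separation of~$G'$ of order less than~$\theta$, the cells of~$I$ that avoid the separator are all on one side. Call that side big. Any three separators meet fewer than $6\theta$ cells, so some cell avoids all three small sides. We therefore have a tangle. Let $W\subseteq G'$ be the $r$-wall given by the grid theorem.

We claim that $W$ lies on the same side as $A$ and~$B$ of every cut of size less than~$g$. Let $|\delta(X)|<g$, and suppose that $A$ and $B$ lie outside~$X$. Each chosen subwall that meets~$X$ contains an edge of~$\delta(X)$. So $X$ meets fewer than $g\le t$ of the subwalls in each family, and consequently $X$ contains no cell. The ends in~$X$ of the edges of $\delta(X)$ define a separation of~$G'$ of order less than~$g$. Every cell that avoids these ends is outside~$X$. Thus the side formed by $X$ is small, and $W$ lies outside~$X$, as claimed.

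If every $g$-subwall of~$W$ has branch nodes of both types, apply Lemma~\ref{lem:route}. Otherwise some $g$-subwall has a single type. It is disjoint from $A_i$ and $B_j$, and is not $g$-separated from either. One of those two has the opposite type, so Lemma~\ref{lem:link} applies.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Diestel} R. Diestel. \emph{Graph Theory}, 5th edition. Springer, 2017.

\bibitem{DGGJ} M. Dyer, L. A. Goldberg, C. Greenhill and M. Jerrum. The relative complexity of approximate counting problems. \emph{Algorithmica} 38:471--500, 2004.

\bibitem{Forney} G. D. Forney. Codes on graphs: normal realizations. \emph{IEEE Trans. Inform. Theory} 47:520--548, 2001.

\bibitem{GGW13} J. Geelen, B. Gerards and G. Whittle. Structure in minor-closed classes of matroids. In \emph{Surveys in Combinatorics 2013}, pages 327--362. Cambridge University Press, 2013.

\bibitem{GGW15} J. Geelen, B. Gerards and G. Whittle. The highly connected matroids in minor-closed classes. arXiv:1312.5012.

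\bibitem{GJbinary} L. A. Goldberg and M. Jerrum. Approximating the Tutte polynomial of a binary matroid and other related combinatorial polynomials. \emph{J. Comput. System Sci.} 79:68--78, 2013.

\bibitem{GJregular} L. A. Goldberg and M. Jerrum. A polynomial-time algorithm for estimating the partition function of the ferromagnetic Ising model on a regular matroid. arXiv:1010.6231.

\bibitem{JS} M. Jerrum and A. Sinclair. Polynomial-time approximation algorithms for the Ising model. \emph{SIAM J. Comput.} 22:1087--1116, 1993.

\bibitem{JVV} M. Jerrum, L. Valiant and V. Vazirani. Random generation of combinatorial structures from a uniform distribution. \emph{Theoret. Comput. Sci.} 43:169--188, 1986.

\bibitem{LM} C. Liu and B. Meng. A simplified proof of the FPRAS for counting perfect matchings. arXiv:2610.26803.

\bibitem{LY} J. Liu and Y. Yin. Approximating \#BIS in $\exp(\widetilde O(n^{1/3}))$ time. arXiv:2611.06657.

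\bibitem{MSW} D. Marx, P. Seymour and P. Wollan. Rooted grid minors. \emph{J. Combin. Theory Ser. B} 122:428--437, 2017.

\bibitem{McQ} C. McQuillan. Approximating Holant problems by winding. arXiv:1301.2880.

\bibitem{OpenAI} OpenAI. A fully polynomial randomized approximation scheme for perfect matchings in general graphs. Preprint, 23 September 2026, \texttt{github.com/openai/math}.

\bibitem{PTW} E. Protopapas, D. M. Thilikos and S. Wiederrecht. Colorful minors. Preprint, 2025.

\bibitem{RS10} N. Robertson and P. D. Seymour. Graph minors X. Obstructions to tree-decomposition. \emph{J. Combin. Theory Ser. B} 52:153--190, 1991.

\bibitem{RS13} N. Robertson and P. D. Seymour. Graph minors XIII. The disjoint paths problem. \emph{J. Combin. Theory Ser. B} 63:65--110, 1995.

\bibitem{RST} N. Robertson, P. D. Seymour and R. Thomas. Quickly excluding a planar graph. \emph{J. Combin. Theory Ser. B} 62:323--348, 1994.

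\bibitem{Seymour} P. D. Seymour. Decomposition of regular matroids. \emph{J. Combin. Theory Ser. B} 28:305--359, 1980.

\bibitem{TW} D. M. Thilikos and S. Wiederrecht. Killing a vortex. \emph{J. ACM} 71, 2024.

\end{thebibliography}

\end{document}
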